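# The permutations of largest Bruhat degree: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest degree in the Hasse diagram of the strong Bruhat order on $S_n$ is $\lfloor n^2/4\rfloor+n-2$. We give a short, complete proof of this theorem and of Adin and Roichman's classification of the permutations attaining the maximum. The bound comes from a longest edge in the graph of empty rectangles. For the classification, one description covers all the extremal permutations, so that the inductive step turns on comparing the heights of two points.

## 1. The theorem and earlier proofs

Let $d(\pi)$ be the degree of $\pi\in S_n$ in the Hasse diagram of the strong Bruhat order, and put
$$f(n)=\lfloor n^2/4\rfloor+n-2 .$$

**Theorem.** *Let $n\ge2$.*

**(a)** *The maximum of $d(\pi)$ over $S_n$ is $f(n)$.*

**(b)** *It is attained exactly by the permutations*
$$\pi_m=[m+1,\dots,n,1,\dots,m],\qquad m\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\},$$
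*and those obtained from them by any combination of three commuting involutions: reversal, interchanging the first and last entries, and interchanging the entries $1$ and $n$. Their number is $2$ for $n=2$, $4$ for $n=3,4$, $8$ for even $n\ge6$, and $16$ for odd $n\ge5$.*

### Earlier proofs

Part (a) was proved in 1985 by Alon, Füredi and Katchalski [2], in the language of empty rectangles. Their method, which I describe following its recent adaptation in [4], is the simplest I know. One takes the leftmost point, finds a neighbour that shares at most two neighbours with it, and deletes both points. Adin and Roichman [1, Theorem 3.1] find such a pair by describing the neighbourhood of the leftmost point as a shuffle of two monotone sequences, and they delete one point. Felsner [5] gives a longer proof that deletes two or four points.

Part (b) is [1, Theorem 3.3], and I know no other proof of it. The inductive step there inserts a point into $\pi_m$ or one of its seven images under the involutions. One of these eight forms is treated in three cases. A second, which produces sporadic solutions, is left to "a similar analysis". The remaining six are said to "yield analogous results".

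### What is new

The main simplification is in the proof of (b). Up to reversal, all the extremal permutations with $n\ge 4$ are described by two order conditions, (L) and (H) below. These conditions give the degree at once. They also reduce the insertion analysis for all eight forms to one comparison with two outcomes. No analogous cases are left to the reader.

For (a) the gain is small. Choosing a longest edge replaces the two successive choices of the earlier proofs by one, and no description of a neighbourhood is needed. The idea of deleting at an edge that lies in at most two triangles belongs to [1, 2]. For the inequality alone, I therefore claim only a streamlining of their argument, not a different method. The observation that, in the case of equality, the deleted point is leftmost or rightmost also appears in [1].

The only result we quote is the standard description of Bruhat covers.

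## 2. Proof of the theorem

Let $P$ be a set of $n$ points in the plane, no two on a horizontal or vertical line. A set of points is *increasing* or *decreasing* if its heights are so when read from left to right. A point $z$ *hides* $p$ from $q$ if it is the middle point of a monotone triple with ends $p$ and $q$. Equivalently, $z$ lies inside the axis-parallel rectangle with opposite corners $p$ and $q$.

Join two points of $P$ by an edge if no point of $P$ hides one from the other. Let $e(P)$ be the number of edges.

The neighbours of $\pi$ in the Hasse diagram are exactly the permutations obtained by interchanging two entries such that no other entry lies between them in both position and value [3, Lemma 2.1.4]. Hence
$$d(\pi)=e(P)\qquad\text{for } P=\{(i,\pi(i)):1\le i\le n\}.$$
Conversely, every $P$ determines a permutation through the relative order of its coordinates. Reflections in the coordinate axes preserve the graph, and the left-right mirror image corresponds to reversal.

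### Step 1. The upper bound

We induct on $n$, starting from $f(2)=1$. Let $n\ge3$. Edges exist, since horizontally consecutive points are joined. Let $uv$ be an edge of greatest horizontal length.

A common neighbour of $u$ and $v$ lies horizontally between them, by maximality. It does not hide $u$ from $v$, so it is above both or below both. Two common neighbours cannot both be above, since the lower would hide the higher from $u$ or from $v$. Likewise, two cannot both be below.

So $u$ and $v$ have at most two common neighbours, and $\deg u+\deg v\le n+2$. One of them, call it $w$, has degree at most $\lfloor n/2\rfloor+1$. Deleting the point $w$ destroys only the edges at $w$, so
$$e(P)\le e(P\setminus\{w\})+\deg w\le f(n-1)+\lfloor n/2\rfloor+1=f(n). \tag{1}$$

Call $P$ *extremal* if $e(P)=f(n)$.

### Step 2. The examples

A *double chain of type $(k,m)$*, where $k,m\ge2$, is a disjoint union of two increasing chains $a_1,\dots,a_k$ and $b_1,\dots,b_m$, each listed from left to right, such that

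- **(L)** $a_i$ is to the left of $b_j$ whenever $(i,j)\ne(k,1)$;
- **(H)** $a_i$ is higher than $b_j$ whenever $(i,j)\ne(1,m)$.

It is *balanced* if $|k-m|\le1$.

These conditions leave exactly two choices free. One is the horizontal order of the highest point $a_k$ and the lowest point $b_1$. The other is the vertical order of the leftmost point $a_1$ and the rightmost point $b_m$. So the double chains of type $(n-m,m)$ give exactly four permutations: $\pi_m$, with or without each of the two interchanges in the theorem.

A monotone triple in a double chain has two points in the same chain, so it is increasing. If it met both chains, it would contain two overlapping increasing pairs of the form $\{a_i,b_j\}$. But only $\{a_k,b_1\}$ and $\{a_1,b_m\}$ can be such pairs, and they are disjoint. Thus every monotone triple lies within one chain.

The edges are therefore all the pairs $a_ib_j$, together with the consecutive pairs in each chain. Their number is $km+n-2$, which equals $f(n)$ when the double chain is balanced.

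For $2\le n\le4$ we have $f(n)=\binom n2$, so being extremal means having no monotone triple. For $n=2,3$ this gives $12,\,21$ and $132,\,213,\,231,\,312$, as the theorem states. This completes the proof of (a).

For $n=4$, an extremal permutation cannot have $1$ or $4$ at either end, since the other three entries would then be forced to be monotone. This leaves $3412,\,2413,\,3142,\,2143$. These are the four double chains of type $(2,2)$, and the list is closed under reversal. So (b) holds for $n\le4$.

### Step 3. There are no other examples

We show by induction that for $n\ge4$ *every extremal set is a balanced double chain or the mirror image of one*. The case $n=4$ was just proved.

Let $P$ be extremal with $n\ge5$. Choose $w$ as in Step 1, and put $Q=P\setminus\{w\}$ and $h=\lfloor n/2\rfloor$. Equality in (1) says that $\deg w=h+1$, that $Q$ is extremal, and that every edge of $Q$ is an edge of $P$.

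If $n\ge6$, take a mirror image if necessary so that $Q$ is a balanced double chain. If $n=5$, then $Q$ and its mirror image are both double chains, and we use this freedom to arrange that **$P$ has no decreasing triple**. This is possible because $P$ has only $\binom52-f(5)=1$ non-edge, so it cannot contain both an increasing and a decreasing triple.

Write $Q=\{a_1,\dots,a_k,b_1,\dots,b_m\}$ as in Step 2. Then $k,m\le\lceil (n-1)/2\rceil=h$.

The edge $a_1b_m$ spans the full width of $Q$, and $w$ is an end of a longest edge of $P$. So $w$ is the leftmost or the rightmost point of $P$. A half-turn preserves double chains (exchanging the two chains) and preserves the direction of monotone triples. We may therefore assume that $w$ is leftmost.

Now compare the heights of $w$ and $a_1$.

*Suppose $w$ is higher than $a_1$.* Then $w,a_1,b_j$ is a decreasing triple for every $j<m$. Hence $n\ge6$, and the $h+1$ neighbours of $w$ lie among $a_1,\dots,a_k,b_m$. So $k=h\ge3$, and $w$ is joined to both $a_3$ and $b_m$. But $a_2$ hides $a_3$ from $w$ if $w$ is lower than $a_2$, and it hides $b_m$ from $w$ otherwise. This is a contradiction.

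*So $w$ is lower than $a_1$.* Then $w,a_1,\dots,a_k$ is an increasing chain, in which $w$ has only one neighbour. Its other $h$ neighbours are among the $b_j$, so $m=h$ and $w$ is joined to $b_m$. Since $b_{m-1}$ does not hide $b_m$ from $w$, the point $w$ is higher than $b_{m-1}$. Since $a_1$ does not hide $b_m$ from $w$, the point $a_1$ is higher than $b_m$. The chains $w,a_1,\dots,a_k$ and $b_1,\dots,b_m$ therefore satisfy (L) and (H). Thus $P$ is a double chain of the balanced type $(n-h,h)$, and the induction is complete.

It remains to count, for $n\ge5$. There is one balanced type for even $n$, and there are two for odd $n$. Each type gives four permutations, and different types give different permutations because $\{\pi(1),\pi(n)\}=\{m,m+1\}$. All of these have an increasing triple and no decreasing triple, so taking mirror images doubles the count. This gives $8$ for even $n$ and $16$ for odd $n$. ∎

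## 3. The largest down degree and the mean degrees

For completeness we derive the other values announced in the abstract of [1]. No novelty is claimed here. The down degree $d_-(\pi)$ is the number of permutations covered by $\pi$. It equals the number of decreasing edges.

**The maximum of $d_-$ on $S_n$ is $\lfloor n^2/4\rfloor$.** The decreasing edges form no triangle, since a triangle would be a decreasing triple whose ends are joined. So, if there is a decreasing edge, one of its ends lies on at most $\lfloor n/2\rfloor$ decreasing edges. Deleting that point and inducting gives
$$d_-(\pi)\le\sum_{s=1}^n\lfloor s/2\rfloor=\lfloor n^2/4\rfloor .$$
Equality holds for $\pi_{\lfloor n/2\rfloor}$. This is a standard proof of Mantel's theorem, which [1] invokes at this point.

**The mean of $d_-$ on $S_n$ is $(n+1)H_n-2n$**, where $H_n=\sum_{i=1}^n 1/i$. Consider $t\ge2$ consecutive positions in a uniformly random permutation. The two end positions form a decreasing edge exactly when their entries have ranks $(r+1,r)$, for some $r$, among these $t$ entries. This accounts for $t-1$ of the $t(t-1)$ equally likely ordered pairs of ranks, so it has probability $1/t$. Hence
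$$\mathbb E\,d_-=\sum_{t=2}^n\frac{n+1-t}{t}=(n+1)H_n-2n .$$
By reversal, $\mathbb E\,d=2\,\mathbb E\,d_-=2n\ln n+O(n)$. This is the familiar calculation for quicksort, a connection noted in [5, Proposition 1].
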